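\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{propos}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{osserv}[teor]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title[A second separatrix near a singular curve]{A short proof of the existence of a second separatrix near a singular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an irreducible, possibly singular, separatrix of a germ of holomorphic foliation on a complex surface. Degli Innocenti showed that there is a second separatrix whenever the Camacho--Sad--Suwa index of $S$ is not a nonnegative rational number. We deduce this from the reduction of singularities, the Briot--Bouquet theorem and the residue theorem on the Riemann sphere, with one local computation. The same argument proves the companion result on parabolic curves of maps with a curve of fixed points.
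\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a germ of holomorphic foliation at a point $p$ of a complex surface $M$, generated by a vector field $v$ with at most an isolated zero. A \emph{separatrix} of $\F$ at $p$ is an irreducible germ of analytic curve through $p$ to which $v$ is tangent. Camacho and Sad \cite{CS} proved that a separatrix always exists. For this they attached an index $\Ind(\F,S,p)\in\C$ to a smooth separatrix $S$, and Suwa \cite{SW} extended its definition to singular $S$.

The index of one separatrix can force the existence of another. For smooth $S$ this is contained in the work of J. Cano \cite{CA}, and there is a global counterpart for compact curves due to Sebastiani \cite{SB}. The general local statement is the main theorem of Degli Innocenti \cite{DI}.

\begin{teor}\label{teor:main}
Let $S$ be a separatrix, smooth or singular, of a holomorphic foliation $\F$ at a point $p$ of a complex surface. If $\Ind(\F,S,p)\notin\Q_{\geq0}$, then $\F$ has a separatrix at $p$ different from $S$.
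\end{teor}

The proof in \cite{DI} follows the indices through the resolution of $S$, one blow-up at a time. It distinguishes the possible positions of the strict transform, solves recursions for four integer coefficients, and estimates the sum of the squares of the successive multiplicities until Cano's criterion applies.

The purpose of this note is to give a proof with none of these steps. If $f$ is an equation of $S$, the derivative of $\log f$ along the leaves defines a meromorphic $1$-form on every component of the total transform of $S$. Its residue on $S$ is the index, and its residues on an exceptional curve add up to zero. At a crossing of two components, a residue outside $\Q_{\geq0}$ on one forces a residue outside $\Q_{\leq0}$ on the other. These facts lead us along the exceptional divisor from $S$ to a new separatrix. We use no self-intersection numbers, no blow-up formula for the index, and no earlier form of the Camacho--Sad theorem.

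Several ingredients come from the known proofs of that theorem. Following a single point at which a condition of the type ``not in $\Q_{\geq 0}$'' holds is Cano's idea \cite{CA}; see also the recent exposition \cite{LH}. Arguments on the dual tree of the reduction appear in \cite{SB}, \cite{TO}, \cite{FO} and \cite{CR}, and \cite{ORV} gives a refinement that counts separatrices. Toma's short proof \cite{TO}, recalled in \cite{PE}, prunes the tree at saddle-nodes and uses the negative definiteness of the intersection matrix. Indices are combined with weights on the components in \cite{SA}, where the weights are determined by the foliation. Section 5 of \cite{LR} treats, by induction on the blow-ups, foliations of second type whose only strong separatrix is smooth. What we add is the use of the function $f$ on the whole total transform. This removes the pruning, the linear algebra and the induction on blow-ups, and it makes the singularity of $S$ irrelevant.

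There is a parallel theory for maps with a curve of fixed points \cite{AB}, \cite{BT}, \cite{BR}, \cite{ABT}. Our argument also proves the second theorem of \cite{DI}, whose terms are recalled in Section \ref{sec:maps}.

\begin{teor}\label{teor:maps}
Let $F$ be a holomorphic self-map of a complex surface whose fixed point set is, near $p$, an irreducible germ of curve $S$. If $F$ is tangential on $S$ and $\Ind(F,S,p)\notin\Q_{\geq0}$, then $F$ has a parabolic curve at $p$.
\end{teor}

The cases of a smooth curve and of a curve $\{x^m=y^n\}$ go back to Abate \cite{AB} and Bracci \cite{BR} respectively.

\section{Preliminary results}

Residues on a singular branch are always taken on its normalization. Let $f$ be a reduced equation of the separatrix $S$, and let $\omega$ be a $1$-form defining $\F$. One can write $k\,\omega=h\,df+f\eta$, where $\eta$ is a holomorphic $1$-form and $h,k$ are holomorphic functions not identically zero on $S$. The index of \cite{SW} is
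\[
\Ind(\F,S,p)=-\Res_p\,(\eta/h)|_S .
\]

If the zero set of a holomorphic function $g\not\equiv0$ is invariant, then each irreducible factor $g_i$ of $g$ divides $v(g_i)$, so $v(g)/g$ is holomorphic.

\begin{defin}
For such a function $g$ and an irreducible invariant curve $A$, let $\theta_A(g)$ be the meromorphic $1$-form on $A$ whose value on $v$ is $v(g)/g$. Explicitly, for any function $x$ which is not constant on $A$,
\begin{equation}\label{eq:theta}
\theta_A(g)=\frac{v(g)}{g}\,\frac{dx}{v(x)}\bigg|_A .
\end{equation}
\end{defin}

This expression does not change when $v$ is multiplied by a function. Hence $\theta_A(g)$ depends only on the foliation and on $g$, and it is defined along the whole of $A$ even if there is no global generator $v$.

Evaluating $k\,\omega=h\,df+f\eta$ on $v$ gives $v(f)/f=-\eta(v)/h$. Therefore
\begin{equation}\label{eq:index}
\Ind(\F,S,p)=\Res_p\theta_S(f).
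\end{equation}

A singular point of a foliation is \emph{reduced} if the linear part of a generator has eigenvalues $\lambda\neq0$ and $\mu$ with $\mu/\lambda\notin\Q_{>0}$. In particular the two eigenvalues are distinct. We shall use two classical theorems; see also \cite{MM} and \cite[Section 2]{LR}.

\begin{teor}[Seidenberg \cite{SE}]\label{teor:seidenberg}
For every germ of holomorphic or formal foliation there is a finite, possibly empty, sequence of blow-ups, centered at singular points of the successive saturated foliations, after which all singular points are reduced.
\end{teor}

\begin{teor}[Briot--Bouquet \cite{BB}]\label{teor:bb}
Exactly two irreducible formal invariant curves pass through a reduced singular point. They are smooth and tangent to the two eigendirections. If the foliation is holomorphic, a curve corresponding to a nonzero eigenvalue is convergent.
\end{teor}

\section{Proof of the result}

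We first attach residues to the total transform of $S$, and then compare the residues at a single point. Theorem \ref{teor:main} follows in Section \ref{sec:walk}.

\subsection{The total transform}\label{sec:setup}
Let $\pi$ be the composition of the blow-ups in Theorem \ref{teor:seidenberg}, and let $\tilde\F$ be the resulting foliation. Put
\[
g=f\circ\pi,\qquad \Gamma=\{g=0\}.
\]
The components of $\Gamma$ are the strict transform $\hat S$ of $S$ and the exceptional curves, which are Riemann spheres.

Suppose that some exceptional curve is not invariant. The leaves through its generic points then project to infinitely many separatrices at $p$, and Theorem \ref{teor:main} holds. So in Sections \ref{sec:setup}--\ref{sec:walk} we assume that \emph{all exceptional curves are invariant}.

By Theorem \ref{teor:bb} the invariant curve $\Gamma$ has normal crossings. Its dual graph is a finite tree, because this is true of the exceptional divisor and $\hat S$ has only one point $q_0$ over $p$. For a component $A$ of $\Gamma$ and a point $q\in A$, set
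\[
R(A,q)=\Res_q\theta_A(g).
\]
The pull-back of $v$ is a multiple of a local generator of $\tilde\F$. Thus \eqref{eq:theta} gives $\theta_{\hat S}(g)=\pi^*\theta_S(f)$. Since $\hat S\to S$ is the normalization, \eqref{eq:index} yields
\begin{equation}\label{eq:start}
R(\hat S,q_0)=\Ind(\F,S,p).
\end{equation}
On the other hand, the residue theorem gives
\begin{equation}\label{eq:sum}
\sum_{q\in A}R(A,q)=0\qquad\text{for every exceptional curve }A.
\end{equation}

\subsection{Residues at one point}

\begin{lemma}\label{lemma:local}
Suppose that $R(A,q)\notin\Q_{\geq0}$. Then:
\begin{enumerate}
\item $q$ is a singular point of $\tilde\F$, and the eigenvalue transverse to $A$ is not zero;
\item if $q$ lies on a second component $B$ of $\Gamma$, then $R(B,q)\notin\Q_{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates at $q$ in which $A=\{y=0\}$ and $g=x^my^n$ with $n\geq1$; a unit factor can be absorbed in $y$. Here $m=0$ if $A$ is the only component through $q$. Otherwise $m\geq1$ and $B=\{x=0\}$. A generator of $\tilde\F$ has the form $a\,\partial_x+yb\,\partial_y$, so
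\[
\theta_A(g)=m\,\frac{dx}{x}+n\,\frac{b(x,0)}{a(x,0)}\,dx .
\]
The function $b(x,0)/a(x,0)$ has a pole at $0$, since otherwise $R(A,q)=m\in\Q_{\geq0}$. Hence $a(0,0)=0$, and $q$ is singular, with eigenvalues $\alpha=\partial_xa(0,0)$ along $A$ and $\beta=b(0,0)$ transverse to $A$. If $\beta=0$, then $\alpha\neq0$ because $q$ is reduced, and there is no pole. This proves (1).

In case (2), $x$ divides $a$. Exchanging the roles of $x$ and $y$, we find
\[
R(B,q)=n+m\,\alpha/\beta .
\]
If this number belongs to $\Q_{\leq0}$, then $\alpha/\beta$ is a negative rational number, and
\[
R(A,q)=m+n\,\beta/\alpha=(\beta/\alpha)\,R(B,q)\in\Q_{\geq0},
\]
contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{teor:main}}\label{sec:walk}

\begin{propos}\label{propos:walk}
If $\Ind(\F,S,p)\notin\Q_{\geq0}$, there is a point $q$ over $p$ which lies on only one component $A$ of $\Gamma$ and satisfies $R(A,q)\notin\Q_{\geq0}$.
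\end{propos}

\begin{proof}
We construct pairs $(A_j,q_j)$ with $R(A_j,q_j)\notin\Q_{\geq0}$ and $q_j\neq q_{j-1}$. By \eqref{eq:start} we may begin with $(A_0,q_0)=(\hat S,q_0)$.

If $q_j$ lies only on $A_j$, we are done. Otherwise let $A_{j+1}$ be the other component through $q_j$. The path $A_0,\dots,A_{j+1}$ in the dual tree never turns back, so its vertices are distinct. In particular $A_{j+1}\neq\hat S$, so $A_{j+1}$ is an exceptional curve. By Lemma \ref{lemma:local}(2) we have $R(A_{j+1},q_j)\notin\Q_{\leq0}$. By \eqref{eq:sum}, the other residues on $A_{j+1}$ cannot all belong to $\Q_{\geq0}$. This provides $q_{j+1}\neq q_j$ with $R(A_{j+1},q_{j+1})\notin\Q_{\geq0}$.

The tree is finite, so the construction stops.
\end{proof}

At this point $q$ the eigenvalue transverse to $A$ is not zero, by Lemma \ref{lemma:local}(1). Theorem \ref{teor:bb} gives a convergent invariant curve through $q$ transverse to $A$. It is not contained in $\Gamma=\pi^{-1}(S)$, so its image under $\pi$ is a separatrix at $p$ different from $S$. This proves Theorem \ref{teor:main}. \qed

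\begin{osserv}\label{osserv:formal}
Lemma \ref{lemma:local} and Proposition \ref{propos:walk} hold for formal foliations, with the index defined by \eqref{eq:index}. The local computations are identities of power series, so only \eqref{eq:sum} needs a comment. Take a standard chart $(s,t)$ of the blow-up which creates $A=\{s=0\}$. The transform of $f$ and the coefficients of a generator of the foliation belong to $\C[t][[s]]$. Hence \eqref{eq:theta} defines a rational $1$-form on $A$. Later blow-ups do not change it, and the residue theorem applies.
\end{osserv}

\subsection{Proof of Theorem \ref{teor:maps}}\label{sec:maps}
We pass to the infinitesimal generator of $F$, as Brochero Mart\'inez, Cano and L\'opez-Hernanz \cite{BCL} do for an isolated fixed point.

Take coordinates $(x,y)$ at $p$ with $x$ not constant on $S$, and put $\Delta h=h\circ F-h$. Since $S$ is the only curve of fixed points, we can write
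\[
\Delta x=f^\nu P,\qquad \Delta y=f^\nu Q,
\]
with $\nu\geq1$ and $P,Q$ coprime. The map is \emph{tangential} on $S$ if $f^{\nu+1}$ divides $\Delta f$. Its index \cite{BT}, \cite{BR} is then
\begin{equation}\label{eq:mapindex}
\Ind(F,S,p)=\Res_p\frac{\Delta f}{f\,\Delta x}\,dx\bigg|_S .
\end{equation}

A \emph{parabolic curve} at $p$ is an injective holomorphic map $\varphi\colon U\to M\setminus\{p\}$, where $U\subset\C$ is a simply connected domain with $0\in\partial U$, such that $\varphi(z)\to p$ as $z\to0$, the set $\varphi(U)$ is mapped into itself by $F$, and the iterates of $F$ converge to $p$ on it.

Suppose that a germ is tangent to the identity, and let $H$ be the lowest homogeneous term of its difference with the identity. A direction $[\xi]$ is a \emph{nondegenerate characteristic direction} if $H(\xi)$ is a nonzero multiple of $\xi$. By the theorem of \'Ecalle and Hakim \cite{HA}, a germ with such a direction has a parabolic curve.

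\smallskip
\emph{Step 1: $F$ is tangent to the identity.} By Taylor's formula, tangentiality means that $S$ is invariant by $v=P\partial_x+Q\partial_y$. Using $Q\,dx=P\,dy$ on $S$, the same formula shows that the form in \eqref{eq:mapindex} is
\[
\frac{v(f)}{f}\,\frac{dx}{P}+\frac{f^{\nu-1}}{2}\bigl(f_{xx}P\,dx+2f_{xy}P\,dy+f_{yy}Q\,dy\bigr),
\]
restricted to $S$. The second term is holomorphic, so $\Ind(F,S,p)$ is the index of the foliation generated by $v$. As this index is not zero, $v(p)=0$. Thus $F-\mathrm{id}$ has order at least $2$.

\smallskip
\emph{Step 2: the generator has the same index.} The infinitesimal generator of $F$ is the formal vector field
\[
X=\Delta-\tfrac12\Delta^2+\tfrac13\Delta^3-\cdots .
\]
It satisfies $\Delta=X+\frac12X^2+\cdots$, and it has the same lowest homogeneous term as $F-\mathrm{id}$. The two series show that $X$ and $\Delta$ have the same image in $\C[[x,y]]$. The ideal generated by this image is both $(X(x),X(y))$ and $(\Delta x,\Delta y)$. Hence $X=f^\nu u$, where the formal vector field $u$ has coprime coefficients.

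By tangentiality,
\[
\Delta(f^kh)=(f\circ F)^k\Delta h+h\,\Delta(f^k)\in(f^{k+\nu})
\]
for all $h$ and all $k\geq0$. It follows that
\[
X(x)\equiv\Delta x \pmod{f^{\nu+1}},\qquad X(f)\equiv\Delta f\pmod{f^{\nu+2}} .
\]
So $S$ is invariant by $u$, and the form $\theta_S(f)$ defined by $u$ is the form in \eqref{eq:mapindex}. The index of $u$ along $S$ is therefore not in $\Q_{\geq0}$.

\smallskip
\emph{Step 3: a lift of $F$ has a nondegenerate characteristic direction.} Apply Theorem \ref{teor:seidenberg} to $u$. Let $c$ be a singular point of the foliation at any stage of the reduction. The lift of $X$ at $c$ has the form $e\,w$, where $w$ generates the foliation and $e$ vanishes exactly on the total transform of $S$. Indeed, this holds at $p$, and it persists under the blow-up of a zero of $w$. In particular $e\,w$ has order at least $2$. The lift $F_c$ of $F$ is tangent to the identity and has infinitesimal generator $e\,w$; see \cite{BCL} or \cite[Section 3]{LR}.

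Suppose that the blow-up of some center $c$ produces a non-invariant exceptional curve. Then the lowest homogeneous term of $w$, and hence that of $e\,w$, is a multiple of the radial vector field. A generic direction at $c$ is thus a nondegenerate characteristic direction of $F_c$.

Otherwise Remark \ref{osserv:formal} provides the point $c=q$ of Proposition \ref{propos:walk}. There $\Gamma=\{y=0\}$ in suitable coordinates, and we may take $e=y^k$ with $k\geq1$. By Lemma \ref{lemma:local}(1), the linear part of $w$ has an eigenvector $\xi$ transverse to $\Gamma$ with eigenvalue $\beta\neq0$. The lowest homogeneous term of $e\,w$ takes the value $y(\xi)^k\beta\,\xi\neq0$ at $\xi$. So $[\xi]$ is a nondegenerate characteristic direction of $F_c$.

In both cases $F_c$ has a parabolic curve. It contains no fixed point, so it misses the exceptional divisor, which is pointwise fixed. Its projection is a parabolic curve for $F$ at $p$. \qed

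\section{Applications}

The same proof applies when several separatrices are known, and each of them may be given an arbitrary weight. We write $(S\cdot S')_p$ for the intersection multiplicity.

\begin{propos}\label{propos:several}
Let $S_0,\dots,S_r$ be distinct separatrices of $\F$ at $p$, let $k_0,\dots,k_r$ be positive integers, and put
\[
\rho_i=k_i\Ind(\F,S_i,p)+\sum_{l\neq i}k_l\,(S_i\cdot S_l)_p .
\]
If $\rho_0\notin\Q_{\geq0}$ and $\rho_1,\dots,\rho_r\in\Q_{\leq0}$, then $\F$ has a separatrix at $p$ different from all the $S_i$.
\end{propos}

\begin{proof}
Let $f_i$ be a reduced equation of $S_i$, and repeat Sections \ref{sec:setup}--\ref{sec:walk} with $f=f_0^{k_0}\cdots f_r^{k_r}$. The dual graph of $\Gamma$ is again a tree. By \eqref{eq:theta},
\[
\theta_{S_i}(f)=k_i\,\theta_{S_i}(f_i)+\sum_{l\neq i}k_l\,\frac{df_l}{f_l}\bigg|_{S_i},
\]
so the residue on $\hat S_i$ at its point over $p$ is $\rho_i$. Start the path of Proposition \ref{propos:walk} at $\hat S_0$. It cannot enter any $\hat S_i$ with $i\geq1$, since Lemma \ref{lemma:local}(2) would give $\rho_i\notin\Q_{\leq0}$. Thus each $A_{j+1}$ is still exceptional, and the proof ends as before.
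\end{proof}

\begin{corol}[{\cite[Proposition 4.1]{DI}}]
Let $S_0$ be a separatrix of multiplicity $m$ at $p$, and let $S_1,\dots,S_r$, $r\geq1$, be smooth separatrices, transverse to one another and to $S_0$. If $\Ind(\F,S_0,p)\notin\Q_{\geq-m^2}$ and $\Ind(\F,S_i,p)\in\Q_{\leq-(2r-1)}$ for $i\geq1$, then there is a further separatrix at $p$.
\end{corol}

\begin{proof}
Take $k_0=r$ and $k_i=m$ for $i\geq1$. Then $\rho_0=r\,(\Ind(\F,S_0,p)+m^2)$ and $\rho_i=m\,(\Ind(\F,S_i,p)+2r-1)$.
\end{proof}

Finally, since the Camacho--Sad theorem was not used above, it follows by the usual argument.

\begin{corol}[\cite{CS}]
Every germ of holomorphic foliation on a complex surface has a separatrix.
\end{corol}

\begin{proof}
Blow up $p$ once. If the exceptional curve $D$ is not invariant, there are infinitely many separatrices. Otherwise the indices along $D$ add up to $-1$ by the index formula of \cite{CS}, so one of them is not in $\Q_{\geq0}$. Theorem \ref{teor:main} gives a separatrix other than $D$ at that point, and its image is a separatrix at $p$.
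\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. Abate, \emph{The residual index and the dynamics of holomorphic maps tangent to the identity}, Duke Math. J. 107 (2001), 173--207.
\bibitem{ABT} M. Abate, F. Bracci and F. Tovena, \emph{Index theorems for holomorphic self-maps}, Ann. of Math. (2) 159 (2004), 819--864.
\bibitem{BR} F. Bracci, \emph{The dynamics of holomorphic maps near curves of fixed points}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 493--520.
\bibitem{BT} F. Bracci and F. Tovena, \emph{Residual indices of holomorphic maps relative to singular curves of fixed points on surfaces}, Math. Z. 242 (2002), 481--490.
\bibitem{BB} C. Briot and J.-C. Bouquet, \emph{Recherches sur les propri\'et\'es des fonctions d\'efinies par des \'equations diff\'erentielles}, J. \'Ecole Polytechnique 36 (1856), 133--198.
\bibitem{BCL} F. E. Brochero Mart\'inez, F. Cano and L. L\'opez-Hernanz, \emph{Parabolic curves for diffeomorphisms in $\C^2$}, Publ. Mat. 52 (2008), 189--194.
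\bibitem{CR} C. Camacho and R. Rosas, \emph{Invariant sets near singularities of holomorphic foliations}, arXiv:1312.0927.
\bibitem{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. (2) 115 (1982), 579--595.
\bibitem{CA} J. Cano, \emph{Construction of invariant curves for singular holomorphic vector fields}, Proc. Amer. Math. Soc. 125 (1997), 2649--2650.
\bibitem{DI} F. Degli Innocenti, \emph{Holomorphic dynamics near germs of singular curves}, arXiv:math/0502044.
\bibitem{FO} P. Fortuny Ayuso, \emph{Ramifications, reduction of singularities, separatrices}, arXiv:math/0111244.
\bibitem{HA} M. Hakim, \emph{Analytic transformations of $(\C^p,0)$ tangent to the identity}, Duke Math. J. 92 (1998), 403--428.
\bibitem{LH} L. L\'opez-Hernanz, \emph{Local dynamics of tangent to the identity biholomorphisms in dimension two}, arXiv:2610.01520.
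\bibitem{LR} L. L\'opez-Hernanz and R. Rosas, \emph{Characteristic directions of two-dimensional biholomorphisms}, arXiv:1803.01954.
\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 469--523.
\bibitem{ORV} L. Ortiz-Bobadilla, E. Rosales-Gonz\'alez and S. M. Voronin, \emph{On Camacho--Sad's theorem about the existence of a separatrix}, Internat. J. Math. 21 (2010), 1413--1420.
\bibitem{PE} J. V. Pereira, \emph{Closed meromorphic 1-forms}, arXiv:2206.09745.
\bibitem{SA} E. A. Santos, \emph{Invariant curves for holomorphic foliations on singular surfaces}, arXiv:1810.11753.
\bibitem{SB} M. Sebastiani, \emph{Sur l'existence de s\'eparatrices locales des feuilletages des surfaces}, An. Acad. Brasil. Ci\^enc. 69 (1997), 159--162.
\bibitem{SE} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.
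\bibitem{SW} T. Suwa, \emph{Indices of holomorphic vector fields relative to invariant curves on surfaces}, Proc. Amer. Math. Soc. 123 (1995), 2989--2997.
\bibitem{TO} M. Toma, \emph{A short proof of a theorem of Camacho and Sad}, Enseign. Math. (2) 45 (1999), 311--316.
\end{thebibliography}
\end{document}
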